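\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{leftmargin=.7cm,label=\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bs}{\backslash}
\newcommand{\un}{\underline}
\newcommand{\td}[1]{\langle #1\rangle}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\tr}{tr}

\title{Chromatic congruences and Sylow cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

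\begin{abstract}
We give a short counting proof of Patchkoria's chromatic congruences for orbifold Euler characteristics, at all primes and all heights. Multiplying a proper $G$-space by a power of the coset space of a Sylow subgroup leaves its chromatic sum unchanged modulo $\Z_{(p)}$ and turns it into an integer. The theorem of Frobenius on the number of $p$-elements, on which the original proof rests, is not used and comes out as a special case. We also deduce the Brown-Quillen congruence and shorten the derivation of the associated congruences for Bernoulli numbers.
\end{abstract}

\section{Introduction}

Wall's \emph{orbifold Euler characteristic} $\chi_{\orb}(G)$ \cite{Wall} is a rational number which often carries arithmetic information. For many arithmetic groups \cite{Harder} and for mapping class groups \cite{HZ} it is given by values of zeta functions. It is defined whenever the discrete group $G$ is virtually torsion-free and has a \emph{finite $\un{E}G$}. By this we mean a $G$-CW complex with finitely many orbits of cells and finite stabilizers, in which every finite subgroup has a contractible fixed point space.

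The power of a prime $p$ in the denominator of $\chi_{\orb}(G)$ is governed by the finite $p$-subgroups of $G$. The \emph{Brown-Quillen congruence} \cite[Theorem IX.14.2]{Brown} makes this precise in terms of elementary abelian subgroups. Patchkoria \cite{Pat} showed that it is the limit of a sequence of \emph{chromatic congruences}, one for each \emph{height} $n\geq1$. The purpose of this paper is to give a simpler proof of these.

As in \cite{HKR}, write $G_{n,p}$ for the $G$-set, under conjugation, of tuples $g=(g_1,\dots,g_n)$ of pairwise commuting elements of $p$-power order. Such a tuple generates a finite $p$-group $\td{g}$, with centralizer $C\td{g}$.

\begin{theoremA}[Patchkoria]\label{theorema}
If a virtually torsion-free discrete group $G$ has a finite $\un{E}G$, then for every prime $p$ and every $n\geq1$,
\[\sum_{[g]\in G\bs G_{n,p}}\chi_{\orb}(C\td{g})\equiv0\mod\Z_{(p)}.\]
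\end{theoremA}

We prove the general form \cite[Theorem 3.4]{Pat}, in which $\un{E}G$ is replaced by an arbitrary finite proper $G$-CW complex $X$.

For $G$ finite and $n=1$, Theorem \ref{theorema} says that the order of a Sylow $p$-subgroup divides the number of elements of $p$-power order. This is a theorem of Frobenius \cite{Frobenius}, usually proved by induction on the group order \cite{IR} or by character theory \cite[Section 11.2]{Serre}. The proof in \cite{Pat} reduces first to finite groups, then to $n=1$, and then quotes Frobenius. The first reduction can also be made with orbispaces, see \cite[Remark 3.5]{Pat} and \cite{LPS}. Heuts and Patchkoria \cite[Theorem 1.1]{HP} recover the congruence by identifying the sum with an Euler characteristic in Morava $E$-theory.

Our proof makes neither reduction and does not use the theorem of Frobenius. Its only inputs are the existence of Sylow subgroups and Euler's congruence $a^{\varphi(q)}\equiv1\bmod q$ for $a$ prime to $q$. The idea is as follows. If all stabilizers of $X$ are $p$-groups, then the chromatic sum of $X$ is a signed count of orbits, hence an integer. We arrange this by replacing $X$ with
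\[X\times(G/P)^{\varphi(q)},\]
where $P$ is the preimage of a Sylow $p$-subgroup, of order $q$, in a finite quotient of $G$ with torsion-free kernel. By Euler's congruence, the replacement does not change the sum modulo $\Z_{(p)}$. Sections \ref{sec:prelim} and \ref{sec:main} contain the whole argument.

\begin{remark*}
The ingredients have precedents. The power $\varphi(q)$ is borrowed from the proof of Brauer's induction theorem in \cite[Chapter 10]{Serre}. The resulting set approximates one of Dress's idempotents in the $p$-local Burnside ring \cite{Dress}, a ring which Li \cite{Li} has applied to cardinalities at height one. The theorem of Frobenius has been deduced from orbit counts on auxiliary $G$-sets before, using Wielandt's action on subsets \cite{DSY,vdL}, and we claim no novelty for finite groups and $n=1$. That the chromatic sum is an integer when all torsion of $G$ has $p$-power order is noted in \cite{HP}. Our contribution is the observation that the same orbit count, applied to the product above, proves the theorem in general.
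\end{remark*}

Collecting the tuples which generate the same subgroup gives the second form of the congruence. Here $N(H)$ is the normalizer, $\Phi(H)$ is the Frattini subgroup, and $\binom{r}{i}_p$ is the Gaussian binomial coefficient.

\begin{theoremA}[Patchkoria]\label{theoremb}
Under the hypotheses of Theorem \ref{theorema},
\[\sum_{(H)}\chi_{\orb}(N(H))\,|\Phi(H)|^n\sum_{i=0}^{r}(-1)^ip^{n(r-i)+\binom i2}\binom ri_p\equiv0\mod\Z_{(p)}.\]
The outer sum has one term for each conjugacy class of finite abelian $p$-subgroups $H$ with at most $n$ generators, and $r=r(H)$ is the rank of $H/\Phi(H)$.
\end{theoremA}

We deduce this in Section \ref{sec:gen} and the Brown-Quillen congruence in Section \ref{sec:BQ}. Both deductions follow \cite{Pat}, with a count of matrices in place of Hall's M\"obius inversion.

\subsection*{Application}

Applied to mapping class groups, the congruence at height one yields cases of the congruences of Kummer, Voronoi, Carlitz and Cohen for Bernoulli numbers \cite[Theorem 6.11]{Pat}. The derivation in \cite{Pat} examines the terms of a formula of Harer and Zagier in seven lemmas. In Section \ref{sec:Bernoulli} we start from the same formula and reach the same result by three short computations with power series. Nothing in that section is needed for Theorems \ref{theorema} and \ref{theoremb}.

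\section{Preliminaries}\label{sec:prelim}

We call a $G$-set \emph{admissible} if it has finitely many orbits and finite stabilizers. A $G$-CW complex $X$ is \emph{finite proper} if its set of cells is admissible. We write $X_d$ for the set of $d$-cells. An element which preserves a cell fixes it pointwise, so the set of $d$-cells of $X^H$ is $(X_d)^H$.

\begin{defn}
The \emph{weight}, or groupoid cardinality, of an admissible $G$-set $Y$ is
\[\|Y\|_G=\sum_{[y]\in G\bs Y}\frac1{|G_y|}.\]
\end{defn}

Let $\Lambda\leq G$ be torsion-free of finite index and let $X$ be finite proper. By definition,
\[\chi^G_{\orb}(X)=\frac{\chi(\Lambda\bs X)}{[G:\Lambda]},\qquad\chi_{\orb}(G)=\chi^G_{\orb}(\un{E}G).\]
A finite subgroup $H$ acts freely on $\Lambda\bs G$. Thus $|H|$ divides $[G:\Lambda]$, and $G/H$ consists of $[G:\Lambda]/|H|$ orbits of $\Lambda$. Counting the cells of $\Lambda\bs X$ therefore gives Quillen's formula
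\begin{equation}\label{Quillen}
\chi^G_{\orb}(X)=\sum_d(-1)^d\|X_d\|_G.
\end{equation}

Weights can be computed fiber by fiber:

\begin{lemma}\label{fibers}
Let $f\colon Y\to B$ be a map of $G$-sets.
\begin{enumerate}
\item If $Y$ is admissible, then each $f^{-1}(b)$ is an admissible $G_b$-set, nonempty for only finitely many orbits $[b]$, and
\[\|Y\|_G=\sum_{[b]\in G\bs B}\|f^{-1}(b)\|_{G_b}.\]
\item If $B$ is admissible and $f$ has finite fibers, then $Y$ is admissible and
\[\|Y\|_G=\sum_{[b]\in G\bs B}\frac{|f^{-1}(b)|}{|G_b|}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Each $G$-orbit over $[b]$ meets $f^{-1}(b)$ in exactly one $G_b$-orbit, and $G_y\leq G_b$ for $y\in f^{-1}(b)$. This proves i) and the admissibility in ii). The second formula follows from the first, because the $G_b$-orbit of $y$ has $|G_b|/|G_y|$ elements.
\end{proof}

\section{Sylow cosets and the proof of Theorem \ref{theorema}}\label{sec:main}

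Let $G$ be virtually torsion-free. Intersecting the conjugates of $\Lambda$, we may assume that $\Lambda$ is normal. Choose a Sylow $p$-subgroup $P/\Lambda$ of $G/\Lambda$ and let $q$ be its order. Since $q$ is the $p$-part of $[G:\Lambda]$, we have
\begin{equation}\label{denominator}
q/|H|\in\Z_{(p)}\quad\text{for every finite }H\leq G.
\end{equation}
Let $S=(G/P)^{\varphi(q)}$ be the Cartesian power with the diagonal action, where $\varphi$ is Euler's function. This is a finite $G$-set.

\begin{lemma}\label{Sylow}
Let $H\leq G$ be finite. If $H$ fixes a point of $S$, then $H$ is a $p$-group. If $H$ is a $p$-group, then $|S^H|\equiv1\bmod q$.
\end{lemma}

\begin{proof}
If $H$ fixes $xP$, then $x^{-1}Hx$ lies in $P$ and meets $\Lambda$ trivially, so it embeds in the $p$-group $P/\Lambda$. If $H$ is a $p$-group, then its nontrivial orbits have size divisible by $p$, so $|(G/P)^H|\equiv[G:P]\not\equiv0\bmod p$. Euler's congruence now gives $|S^H|=|(G/P)^H|^{\varphi(q)}\equiv1\bmod q$.
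\end{proof}

\begin{theorem}\label{maintheorem}
For every virtually torsion-free group $G$, every finite proper $G$-CW complex $X$ and every $n\geq1$,
\[\sum_{[g]\in G\bs G_{n,p}}\chi_{\orb}^{C\td{g}}(X^{\td{g}})\equiv0\mod\Z_{(p)}.\]
\end{theorem}

\begin{proof}
For an admissible $G$-set $Y$, put $L_0Y=Y$ and
\[L_nY=\{(g,y)\in G_{n,p}\times Y\mid g_1y=\dots=g_ny=y\}.\]
The $G$-sets $L_nY$ and $L_n(Y\times S)$ map to $Y$ with finite fibers, so they are admissible. We apply Lemma \ref{fibers} to three forgetful maps.

\emph{Forget the point of $Y$.} The fiber of $L_nY\to G_{n,p}$ over $g$ is $Y^{\td{g}}$, so
\begin{equation}\label{first}
\sum_{[g]\in G\bs G_{n,p}}\|Y^{\td{g}}\|_{C\td{g}}=\|L_nY\|_G.
\end{equation}

\emph{Forget the point of $S$.} The fiber of $L_n(Y\times S)\to L_nY$ over $(g,y)$ is $S^{\td{g}}$. Its size is $1$ modulo $q$ by Lemma \ref{Sylow}, so by \eqref{denominator},
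\begin{equation}\label{second}
\|L_nY\|_G\equiv\sum_{[g,y]\in G\bs L_nY}\frac{|S^{\td{g}}|}{|G_{(g,y)}|}=\|L_n(Y\times S)\|_G\mod\Z_{(p)}.
\end{equation}

\emph{Forget $g_n$.} The fiber of $L_n(Y\times S)\to L_{n-1}(Y\times S)$ over $z=(g_1,\dots,g_{n-1},y,s)$ is the set of elements of $p$-power order in $G_z$. The finite group $G_z$ fixes $s$, so it is a $p$-group by Lemma \ref{Sylow}. Hence the fiber is all of $G_z$, and
\begin{equation}\label{third}
\|L_n(Y\times S)\|_G=\sum_{[z]}\frac{|G_z|}{|G_z|}=|G\bs L_{n-1}(Y\times S)|\in\Z.
\end{equation}

Thus the left side of \eqref{first} lies in $\Z_{(p)}$. Now take $Y=X_d$. Lemma \ref{fibers} i), as used for \eqref{first}, shows that each $X^{\td{g}}$ is a finite proper $C\td{g}$-CW complex, nonempty for only finitely many $[g]$. By \eqref{Quillen}, the sum in the theorem is the alternating sum over $d$ of the left sides of \eqref{first}.
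\end{proof}

\begin{proof}[Proof of Theorem \ref{theorema}]
Let $X$ be a finite $\un{E}G$ and $H=\td{g}$. If $K\leq N(H)$ is finite, then so is $HK$, and $(X^H)^K=X^{HK}$ is contractible. Hence $X^H$ is a finite $\un{E}C(H)$, and also a finite $\un{E}N(H)$. Apply Theorem \ref{maintheorem}.
\end{proof}

\begin{example}
Let $G=SL_2(\Z)$ and $p=3$. Then $\chi_{\orb}(G)=-1/12$, and there are $3^n-1$ nontrivial classes of tuples, each with centralizer $\Z/6$. With $G/\Lambda=SL_2(\F_3)$, the set $S$ consists of the $64$ pairs of nonzero vectors in $\F_3^2$, and an element of order $3$ fixes $4$ of them. The proof replaces
\[-\frac1{12}+\frac{3^n-1}{6}=\frac{2\cdot3^{n-1}-1}{4}\qquad\text{by}\qquad-\frac{64}{12}+4\cdot\frac{3^n-1}{6}=2\cdot3^{n-1}-6.\]
\end{example}

\begin{rem}
For a finite group $H$ and a one-point set $Y$, the proof shows that $\|L_nY\|_H=|H_{n,p}|/|H|$ lies in $\Z_{(p)}$. This is \cite[Lemma 3.2]{Pat}, and for $n=1$ it is the case of the theorem of Frobenius quoted there. For any discrete group $G$, the projection $L_nY\to Y$ gives $\|L_nY\|_G=\sum_{[y]}|(G_y)_{n,p}|/|G_y|$. Together with \eqref{first}, this recovers \cite[Proposition 3.1]{Pat}. It also shows that Theorem \ref{maintheorem} holds for all discrete groups if \eqref{Quillen} is taken as the definition of $\chi_{\orb}^G$.
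\end{rem}

\section{Counting generators and the proof of Theorem \ref{theoremb}}\label{sec:gen}

In this section and the next, $G$ is as in Theorem \ref{theorema}. For a finite abelian $p$-group $H$, let $\Gen_n(H)$ be the set of $n$-tuples which generate it, and let $r=r(H)$.

\begin{lemma}\label{generators}
We have
\[|\Gen_n(H)|=|\Phi(H)|^n\prod_{j=0}^{r-1}(p^n-p^j)=|\Phi(H)|^n\sum_{i=0}^r(-1)^ip^{n(r-i)+\binom i2}\binom ri_p.\]
\end{lemma}

\begin{proof}
A tuple generates $H$ exactly when its image spans $H/\Phi(H)\cong\F_p^r$, that is, when the associated $r\times n$ matrix has linearly independent rows. Choosing the rows one at a time gives $\prod_{j<r}(p^n-p^j)$ matrices, each with $|\Phi(H)|^n$ lifts. The second equality is Gauss's binomial theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremb}]
Let $Y$ be the set of $d$-cells of a finite $\un{E}G$. The assignment $(g,y)\mapsto\td{g}$ is a $G$-map from $L_nY$ to the set of finite abelian $p$-subgroups with at most $n$ generators. Its fiber over $H$ is the $N(H)$-set $\Gen_n(H)\times Y^H$. Apply Lemma \ref{fibers} i) to this map, and Lemma \ref{fibers} ii) to the projection of each fiber to $Y^H$. This gives
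\[\|L_nY\|_G=\sum_{(H)}|\Gen_n(H)|\cdot\|Y^H\|_{N(H)}.\]
The left side lies in $\Z_{(p)}$ by \eqref{second} and \eqref{third}. Taking the alternating sum over $d$, we obtain
\begin{equation}\label{gensum}
\sum_{(H)}|\Gen_n(H)|\,\chi_{\orb}(N(H))\equiv0\mod\Z_{(p)},
\end{equation}
and Lemma \ref{generators} completes the proof.
\end{proof}

\section{Large heights and the Brown-Quillen congruence}\label{sec:BQ}

As observed in \cite[Remark 5.3]{Pat}, one sufficiently large height is enough to recover the classical congruence.

\begin{theorem}[Brown, Quillen]
Summing over the conjugacy classes of elementary abelian $p$-subgroups $E\leq G$, including the trivial one, we have
\[\sum_{(E)}(-1)^{r(E)}p^{\binom{r(E)}2}\chi_{\orb}(N(E))\equiv0\mod\Z_{(p)}.\]
\end{theorem}

\begin{proof}
Choose $n\geq1$ with $q\mid p^n$. Every finite $p$-subgroup $H$ has order dividing $q$, so it can be generated by $n$ elements. By \eqref{Quillen} and \eqref{denominator} we have $p^n\chi_{\orb}(N(H))\in\Z_{(p)}$, so the coefficients in \eqref{gensum} matter only modulo $p^n$. By Lemma \ref{generators}, $|\Gen_n(H)|$ is congruent to $0$ if $\Phi(H)\neq1$, and to $(-1)^rp^{\binom r2}$ if $\Phi(H)=1$.
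\end{proof}

\section{An application: The Harer-Zagier series and Bernoulli numbers}\label{sec:Bernoulli}

Let $p\geq5$, and let $\Gamma_u$ be the mapping class group of the closed oriented surface of genus $u\geq2$. It satisfies the hypotheses of Theorem \ref{theorema}, see \cite[Chapter 6]{FM} and \cite{Mislin}. We use the following results of Harer and Zagier \cite{HZ}, which are recalled at the start of \cite[Section 6]{Pat}. First,
\[\chi_u:=\chi_{\orb}(\Gamma_u)=\frac{B_{2u}}{2u(2u-2)}.\]
Next, for $v,s\geq0$ with $2v-2+s>0$, put
\[c_{0,s}=\frac{(-1)^{s-3}}{s(s-1)(s-2)},\qquad c_{1,s}=\frac{(-1)^s}{12s},\qquad c_{v,s}=\binom{2-2v}{s}\chi_v\quad(v\geq2).\]
Let $R_{k,s}$ be the set of tuples $r=(r_1,\dots,r_s)$ of nonzero elements of $\Z/k$ with sum zero, and let $e(r)=\sum_i(k-\gcd(r_i,k))$. For $k=p^m$ with $m\geq1$, let $\epsilon(r)=0$ if some $r_i$ is a unit and $\epsilon(r)=1$ otherwise. Define
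\[T_{k,v}=\frac1k\sum_sc_{v,s}\sum_{r\in R_{k,s}}\big(k^{2v}-\epsilon(r)(k/p)^{2v}\big)\,t^{k(2v-2)+e(r)}\in\mathbb{Q}[[t]].\]
By the proof of \cite[Theorem 5]{HZ}, the sum of $\chi_{\orb}(C\td{g})$ over the conjugacy classes of elements of order $k$ in $\Gamma_u$ is the coefficient of $t^{2u-2}$ in $\sum_vT_{k,v}$. A given power of $t$ occurs in only finitely many $T_{k,v}$.

Below, $\equiv$ denotes coefficientwise congruence modulo $\Z_{(p)}$. If $f,g\in1+t\Z[[t]]$ agree modulo $p$, then
\begin{equation}\label{log}
\tfrac1p\log f\equiv\tfrac1p\log g.
\end{equation}
Indeed, $f/g=1+ph$ with $h\in t\Z[[t]]$, and $\frac1p\log(1+ph)=\sum_{j\geq1}(-p)^{j-1}h^j/j$. This device is familiar from the Dieudonn\'e-Dwork lemma.

\begin{lemma}\label{higher}
Let $v\geq2$. Then $T_{p,v}\equiv-\frac1p\chi_vt^{p(2v-2)}$, and $T_{p^m,v}\equiv0$ for $m\geq2$.
\end{lemma}

\begin{proof}
The von Staudt-Clausen theorem gives $pB_{2v}\in\Z_{(p)}$, and the $p$-adic valuation of $2v(2v-2)$ is at most $\log_pv\leq2v-3$. Hence $p^{2v-2}c_{v,s}\in\Z_{(p)}$. Now $p^{2v-2}$ divides $k^{2v-1}$, and for $m\geq2$ it also divides $(k/p)^{2v}/k$. For $m=1$, only the empty tuple has $\epsilon(r)=1$, and it gives the stated term.
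\end{proof}

\begin{lemma}\label{one}
We have $\sum_{m\geq1}T_{p^m,1}\equiv0$.
\end{lemma}

\begin{proof}
Let $M_k$ be the matrix indexed by $\Z/k$ with zero diagonal and off-diagonal entries $t^{k-\gcd(i-j,k)}$. Put $D_k(t)=\det(I+M_k)\in1+t\Z[t]$. Counting closed walks gives $\tr M_k^s=k\sum_{r\in R_{k,s}}t^{e(r)}$, and $\log D_k=\sum_{s\geq1}(-1)^{s-1}\tr(M_k^s)/s$. The tuples with $\epsilon(r)=1$ are the $pr'$ with $r'\in R_{k/p,s}$, and $e(pr')=pe(r')$. Therefore
\[-12\,T_{k,1}=\log D_k(t)-\tfrac1p\log D_{k/p}(t^p).\]
Since $D_1=1$ and $D_k$ tends to $1$ in the $t$-adic topology, we can regroup:
\[-12\sum_{m\geq1}T_{p^m,1}=\sum_{m\geq1}\Big(\tfrac1p\log\big(D_{p^m}(t)^p\big)-\tfrac1p\log D_{p^m}(t^p)\Big).\]
Each summand is congruent to $0$ by \eqref{log}.
\end{proof}

\begin{lemma}\label{zero}
We have $\displaystyle\sum_{m\geq1}T_{p^m,0}\equiv\sum_{d\geq1}\frac{t^{d(p-1)-2}}{pd(d+2)}$.
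\end{lemma}

\begin{proof}
For $3\leq x\leq s$, we have
\begin{equation}\label{tail}
p^{x-3}c_{0,s}\binom sx=\pm\binom{s-3}{x-3}\frac{p^{x-3}}{x(x-1)(x-2)}\in\Z_{(p)},
\end{equation}
because the denominator has valuation at most $\lfloor\log_px\rfloor\leq x-3$. Put $a_x=|R_{p,x}|$. From $a_1=0$ and $a_x+a_{x-1}=(p-1)^{x-1}$ we get $pa_x=(p-1)^x+(-1)^x(p-1)$.

The terms of $T_{p,0}$ have exponents $d(p-1)-2$, where $d=s-2\geq1$. By the binomial theorem and \eqref{tail}, the corresponding coefficient is
\begin{equation}\label{orderp}
\frac{c_{0,s}a_s}p=\frac{1-p-(1-p)^s}{p^2s(s-1)(s-2)}\equiv\frac{(s-1)p-\binom s2p^2}{p^2s(s-1)(s-2)}=\frac1{pd(d+2)}-\frac1{2d}.
\end{equation}

Now let $k=p^m$ with $m\geq2$. Only tuples containing a unit contribute to $T_{k,0}$, and we sort them by the number $x\geq1$ of units. Fix the positions of the units and the values of the other entries. There are then $a_x$ choices for the units modulo $p$, and each has $(k/p)^{x-1}$ lifts with total sum zero. Let $w$ be the sum of $t^{k-\gcd(y,k)}$ over the nonzero nonunits $y\in\Z/k$. Since $a_1=0$,
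\[T_{k,0}=\sum_{x\geq2}\frac{(k/p)^{x-1}a_x}{k}\,t^{x(k-1)-2k}\sum_{s\geq\max(x,3)}c_{0,s}\binom sxw^{s-x}.\]
We have $(k/p)^{x-1}/k=p^{(m-2)(x-2)+x-3}$, so the terms with $x\geq3$ are congruent to $0$ by \eqref{tail}. The term $x=2$ equals $\frac{p-1}{2p}t^{-2}\log(1+w)$. Modulo $p$, the polynomial $w=\sum_{j=1}^{m-1}\varphi(p^j)t^{k-k/p^j}$ reduces to $-t^{k-k/p}$. Hence \eqref{log} gives
\[T_{p^m,0}\equiv\frac{p-1}{2p}\,t^{-2}\log\big(1-t^{(p-1)p^{m-1}}\big).\]
Sum the right side over $m\geq2$. Only the exponents $d(p-1)-2$ occur. If $p^b$ is the $p$-part of $d$, the coefficient is
\[-\frac{p-1}{2p}\sum_{j=1}^b\frac{p^j}{d}=\frac{1-p^b}{2d}\equiv\frac1{2d}.\]
Adding this to \eqref{orderp} proves the lemma.
\end{proof}

The four cases of \cite[Theorem 6.11]{Pat} now follow together.

\begin{theorem}[Patchkoria]
Let $p\geq5$ and $u\geq2$, and put $v=1+\frac{u-1}p$ and $d=\frac{2u}{p-1}$. Then
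\[\frac{B_{2u}}{2u(2u-2)}-\frac1p\cdot\frac{B_{2v}}{2v(2v-2)}+\frac1{pd(d+2)}\equiv0\mod\Z_{(p)},\]
where the second term is omitted unless $v$ is an integer, and the third is omitted unless $d$ is an integer.
\end{theorem}

\begin{proof}
Theorem \ref{theorema} for $\Gamma_u$ and $n=1$ says that $\chi_u$ plus the coefficient of $t^{2u-2}$ in $\sum_{m\geq1}\sum_{h\geq0}T_{p^m,h}$ lies in $\Z_{(p)}$. Lemmas \ref{higher}, \ref{one} and \ref{zero} evaluate this coefficient modulo $\Z_{(p)}$.
\end{proof}

\end{document}
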